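# AN ELEMENTARY PROOF THAT NOT ALL FREE ARRANGEMENTS ARE $K(\pi,1)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, self-contained proof of the theorem of Edelman and Reiner that their arrangements $\mathcal A_\alpha$ are all free and, for $\alpha\neq-1,0,1$, are not $K(\pi,1)$. Freeness reduces to finding the relations among three monomials. For the second assertion, one formula gives a 2-sphere in the complement for every such $\alpha$, and a filling of this sphere would retract a ball onto its boundary.

## I. DEFINITIONS AND BACKGROUND

An *arrangement* $\mathcal A$ is a finite collection of linear hyperplanes in $\mathbb R^d$. Write $l_H$ for a linear form with kernel $H$, and $\mathcal M(\mathcal A)$ for the set of points of $\mathbb C^d$ at which no $l_H$, $H\in\mathcal A$, vanishes. The arrangement is $K(\pi,1)$ if $\pi_k(\mathcal M(\mathcal A))=0$ for all $k\geq2$. The derivations $\theta$ of $S=\mathbb R[x_1,\dots,x_d]$ with $\theta(l_H)\in l_HS$ for all $H\in\mathcal A$ form a graded $S$-module $D(\mathcal A)$. When this module is free, $\mathcal A$ is called *free*, and the polynomial degrees of a homogeneous basis are its *exponents*.

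Coxeter arrangements and supersolvable arrangements have both properties (see [OT]), and K. Saito conjectured that every free arrangement is $K(\pi,1)$ [OT, Conjecture 5.18]. In 1995 Edelman and Reiner [ER] refuted this with a family $\mathcal A_\alpha$ in $\mathbb R^3$; see also the survey [FR2]. Their proof rests on three general theorems. Terao's Addition-Deletion Theorem gives freeness. The simple triangle test, which comes from Hattori's work on generic arrangements [Ha, FR1], excludes the $K(\pi,1)$ property for negative $\alpha\neq-1$. Randell's lattice isotopy theorem [Ra1] then carries this conclusion to the remaining parameters.

The triangle test can be justified in other ways. One can find a subgroup $\mathbb Z^3$ in the fundamental group of the projectivized complement and appeal to cohomological dimension [FR1]. Mücksch [Mu] has recently extended this method and found further counterexamples to Saito's conjecture. One can also use the criterion of Yoshinaga [Yo], which detects an embedded sphere by its intersection number with a twisted Borel–Moore cycle; T. Saito and Yamagata [SY] show that it applies to simple triangles.

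The proof in §II uses none of these results, and no other theorem about arrangements. Its topological input consists of two textbook facts about the closed unit ball $\mathbb B^3\subset\mathbb R^3$ and its boundary $\mathbb S^2$.

**(a)** A nowhere zero continuous function $\mathbb B^3\to\mathbb C$ has a continuous logarithm and a continuous square root. Since $\mathbb S^2$ is connected, any continuous choice of either one on $\mathbb S^2$ extends to $\mathbb B^3$.

**(b)** (Brouwer) No continuous map $\mathbb B^3\to\mathbb S^2$ restricts to the identity on $\mathbb S^2$.

Several of our ingredients have precedents. Derivation modules of graphic multiarrangements are described by splines and syzygies in [Di, DFMS], and our freeness argument is of that kind. The device of pushing a real sphere off hyperplanes along an imaginary vector field appears in [Yo]. Our sphere is a version of the generalized Pochhammer contour [Be], and the passage from a simplex to a Fermat hypersurface by extracting roots is classical [Ph]. The detection of homotopy classes of arrangement complements through local systems and coverings is discussed in [Ra2]. What we have not seen elsewhere is the use of a logarithm to treat all $\alpha$ at once, followed by a square root that reduces the question to (b). The last section notes that the same proof handles complex $\alpha$.

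## II. THE EDELMAN–REINER COUNTEREXAMPLES

For $\alpha\in\mathbb R$, let $\mathcal A_\alpha$ consist of the kernels in $\mathbb R^3$ of

$$x,\quad y,\quad z,\quad x-y,\quad x-z,\quad y-z,\quad x-\alpha y,\quad x-\alpha z,\quad y-\alpha z .$$

**Theorem 2.1** (Edelman–Reiner). *Every $\mathcal A_\alpha$ is free. Its exponents are $\{1,2,3\}$ for $\alpha=0,1$, are $\{1,3,5\}$ for $\alpha=-1$, and are $\{1,4,4\}$ otherwise. For $\alpha\neq-1,0,1$ we have $\pi_2(\mathcal M(\mathcal A_\alpha))\neq0$, so $\mathcal A_\alpha$ is not $K(\pi,1)$.*

*Proof of freeness.* The conditions imposed by the forms $x,y,z$ say that

$$\theta=fx\frac{\partial}{\partial x}+gy\frac{\partial}{\partial y}+hz\frac{\partial}{\partial z}\qquad\text{with } f,g,h\in S.$$

Since $\theta(x-cy)=(x-cy)f+cy(f-g)$, the condition imposed by $x-cy$ with $c\neq0$ is that it divide $f-g$. The other pairs of variables behave in the same way. Put

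$$q_1=(x-y)(x-\alpha y),\qquad q_2=(y-z)(y-\alpha z),\qquad q_3=(z-x)(x-\alpha z),$$

omitting the second factors when $\alpha=0$ or $1$, where they define no new planes. Then $\theta\in D(\mathcal A_\alpha)$ exactly when

$$f-g=a_1q_1,\qquad g-h=a_2q_2,\qquad h-f=a_3q_3$$

for some $a_j\in S$. Recording $h$ and $(a_1,a_2,a_3)$ gives an isomorphism

$$D(\mathcal A_\alpha)\cong S\oplus R,\qquad R=\{(a_1,a_2,a_3)\mid a_1q_1+a_2q_2+a_3q_3=0\}.$$

If $\alpha\in\{-1,0,1\}$, then $q_1+q_2+q_3=0$ and $q_1,q_2$ are coprime. Hence $R$ has the basis $(1,1,1)$, $(q_2,-q_1,0)$.

For any other $\alpha$, the vectors $(1,1,1)$, $(\alpha,1,1)$, $(\alpha,\alpha,1)$ form a basis of $\mathbb R^3$. Let $X,Y,Z$ be the corresponding coordinates. Each quadratic form $q_j$ vanishes at these three vectors, so it is a linear combination of $YZ,XZ,XY$. The $q_j$ are linearly independent, because each of $xy,yz,xz$ occurs in just one of them, with coefficient $\pm(1+\alpha)$. So an invertible real matrix identifies $R$ with the module of relations among $YZ,XZ,XY$. By unique factorization these relations are the triples $(c_1X,c_2Y,c_3Z)$ with $c_j\in S$ and $c_1+c_2+c_3=0$. They have the basis $(X,-Y,0)$, $(0,Y,-Z)$.

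Thus $D(\mathcal A_\alpha)$ is always free. The summand $S$ contributes the exponent $1$, and a basis element of $R$ of degree $k$ contributes $k+\deg q_1+1$. $\square$

*Proof that $\pi_2\neq0$.* Let $\alpha\neq-1,0,1$. The functions

$$s_1=\alpha y/x,\qquad s_2=\alpha z/y,\qquad s_3=x/z,$$

together with $z$, identify $\mathcal M(\mathcal A_\alpha)$ with $N\times\mathbb C^*$, where

$$N=\{s\in\mathbb C^3\mid s_1s_2s_3=\alpha^2,\ \ s_j\neq1,\alpha\ \text{ for } j=1,2,3\}.$$

The inverse map is $(s,z)\mapsto(s_3z,\ \alpha z/s_2,\ z)$. It therefore suffices to find a map $\mathbb S^2\to N$ that does not extend over $\mathbb B^3$.

Choose $\lambda\in\mathbb C$ with $e^\lambda=-\alpha$, so that $\lambda\neq0$, and set $E(w)=e^{2\lambda w^2}$. Then

$$E(w)\neq1,\alpha\qquad\text{for all nonzero } w\in[-1,1].\tag{1}$$

Indeed, $|E(w)|=|\alpha|^{2w^2}$ and $|\alpha|\neq1$. So $E(w)=1$ forces $w=0$, while $E(w)=\alpha$ forces $2w^2=1$, where in fact $E(w)=-\alpha$. The zeros of the entire function $(E-1)(E-\alpha)$ have no accumulation point, so (1) remains true for all nonzero $w$ in some open neighborhood $V\subset\mathbb C$ of $[-1,1]$.

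For $v\in\mathbb S^2$, let $\tau(v)=(1,1,1)-(v_1+v_2+v_3)v$, which is orthogonal to $v$. For $\varepsilon>0$ define $\sigma:\mathbb S^2\to\mathbb C^3$ by

$$\sigma(v)=\sqrt{1+\varepsilon^2|\tau(v)|^2}\;v+i\varepsilon\,\tau(v).\tag{2}$$

Orthogonality gives $\sigma_1^2+\sigma_2^2+\sigma_3^2=1$. No coordinate $\sigma_j(v)$ vanishes: its real part is nonzero if $v_j\neq0$, and it equals $i\varepsilon$ if $v_j=0$. As $\varepsilon\to0$ we have $\sigma(v)\to v$ uniformly, so we may fix $\varepsilon$ such that every $\sigma_j(v)$ lies in $V$. Since $E(\sigma_1)E(\sigma_2)E(\sigma_3)=e^{2\lambda}=\alpha^2$, we obtain a map

$$\bigl(E(\sigma_1),\,E(\sigma_2),\,E(\sigma_3)\bigr):\ \mathbb S^2\longrightarrow N .$$

Suppose that it extends to a continuous map $s:\mathbb B^3\to N$. The $s_j$ have no zeros, so by (a) we can write $s_j=e^{2\lambda t_j}$ with $t_j$ continuous and equal to $\sigma_j^2$ on $\mathbb S^2$. Because $s_j$ omits the value $1$, the function $t_j$ has no zeros either. By (a) again, $t_j=u_j^2$ with $u_j$ continuous and equal to $\sigma_j$ on $\mathbb S^2$.

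Now $\exp\bigl(2\lambda(u_1^2+u_2^2+u_3^2)\bigr)=\alpha^2$ throughout the ball, so the continuous function $u_1^2+u_2^2+u_3^2$ is constant. Its value on $\mathbb S^2$ is $1$. Writing $u=(u_1,u_2,u_3)$ and taking real parts, we get

$$|\operatorname{Re}u|^2=1+|\operatorname{Im}u|^2>0 .$$

Hence $\operatorname{Re}u/|\operatorname{Re}u|$ is a continuous map $\mathbb B^3\to\mathbb S^2$. By (2) it is the identity on $\mathbb S^2$, contradicting (b). $\square$

## III. THE COMPLEX FAMILY

For $\alpha\in\mathbb C$ the same nine forms define an arrangement $\mathcal A_\alpha$ in $\mathbb C^3$, whose derivation module is taken over $\mathbb C[x,y,z]$. The lattice isotopy in [ER] passes through these arrangements. The argument above reaches them directly.

**Theorem 3.1.** *Theorem 2.1 holds for all $\alpha\in\mathbb C$.*

*Proof.* The freeness argument works over $\mathbb C$ without change. In the second argument only (1) needs attention, and only when $|\alpha|=1$ and $\alpha\neq\pm1$. In that case take $\lambda=i\varphi$ with $0<|\varphi|<\pi$, and let $w\in[-1,1]$. The equation $E(w)=1$ means $\varphi w^2\in\pi\mathbb Z$, which forces $w=0$. The equation $E(w)=\alpha$ means $e^{i\varphi(2w^2-1)}=-1$, which is impossible because $|\varphi(2w^2-1)|<\pi$. $\square$

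It is easy to see why no isotopy was needed. As $\varepsilon\to0$, the eight octants of our sphere collapse onto the triangle

$$\{(e^{2\lambda t_1},e^{2\lambda t_2},e^{2\lambda t_3})\mid t_j\geq0,\ t_1+t_2+t_3=1\},$$

whose sides lie on the projective lines $x=\alpha y$, $y=\alpha z$ and $x=z$. For $\alpha<0$ one can take $\lambda$ real, and this is the simple triangle of [ER]. For $\alpha>0$ the triangle bends out of the real plane, and by (1) it still misses the other six lines.
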